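\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ddt}{\frac{\ud}{\ud t}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Global well-posedness of the partially damped 2D MHD equations via
commuting vector fields and the logarithm of the magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of global well-posedness for the 2D incompressible
non-resistive MHD equations with velocity damping near a non-zero constant
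magnetic field. We differentiate the equations with two commuting vector fields
adapted to the magnetic lines, and we take the complex logarithm of the magnetic
field as the unknown. One energy inequality then closes by itself, without any
decay estimate or analysis of the linear propagator. The initial perturbation
only has to be small in $H^m(\R^2)$ for an integer $m\geq3$. This contains the
theorem of Jo, Kim, and Lee (arXiv:2210.10283), which requires $m\geq4$ and the
smallness of three further low-frequency norms.
\end{abstract}

\section{Introduction}

In a perfectly conducting plasma the magnetic lines move with the fluid. They
also pull back like elastic strings when the fluid bends them. Friction acting
on the fluid can therefore remove energy from a magnetic field that has no
dissipation of its own.

A standard model for this situation is the incompressible non-resistive MHD
(magnetohydrodynamics) system
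\begin{equation}\label{mhd_origin}
\left\{
\begin{aligned}
&\partial_t v+(-\Delta)^{\sigma}v+(v\cdot\nabla)v=(b\cdot\nabla)b+\nabla p,\\
&\partial_t b+(v\cdot\nabla)b=(b\cdot\nabla)v,\\
&\dv v=\dv b=0
\end{aligned}
\right.
\end{equation}
in $\R^2$, for the velocity $v$, the magnetic field $b$, and the total pressure
$-p$. The exponent $\sigma=1$ describes a viscous fluid. Our subject is the case
$\sigma=0$ of velocity damping.

\subsection{Partial dissipation and magnetic relaxation}

Only the velocity is damped in \eqref{mhd_origin}. Following Arnol'd \cite{Ar}
and Moffatt \cite{Moff}, one expects the fluid to come to rest while the field
relaxes to an equilibrium. A first step is to show that solutions starting near
the equilibrium $(0,e_1)$ exist for all time and remain near it. For $\sigma=0$
and $b=e_1+B$, the system reads
\begin{equation}\label{mhd_eq}
\left\{
\begin{aligned}
&\partial_t v+v+(v\cdot\nabla)v-(B\cdot\nabla)B-\nabla p=\partial_1B,\\
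&\partial_t B+(v\cdot\nabla)B-(B\cdot\nabla)v=\partial_1v,\\
&\dv v=\dv B=0,\qquad (v,B)|_{t=0}=(v_0,B_0).
\end{aligned}
\right.
\end{equation}
As usual, $\nabla p\in L^2$ is determined by the Leray projection.

The linear part of \eqref{mhd_eq} dissipates $v$ and $\partial_1B$, but not
$\partial_2B_1$. The usual $H^m$ estimates therefore leave the two integrals
\begin{equation}\label{bad}
\int_{\R^2}\partial_1v_1\,|\partial_2^mB_1|^2\,\ud x
\qquad\text{and}\qquad
\int_{\R^2}B_2\,\partial_2^mB\cdot\partial_1\partial_2^{m-1}B\,\ud x ,
\end{equation}
which the dissipation does not directly absorb. They are the main obstacle to
global existence.

\subsection{Previous work}

Wu, Wu, and Xu \cite{Wu} constructed global decaying solutions of
\eqref{mhd_eq} for data small in a subspace of $H^{20}\cap W^{6,1}$. Jo, Kim,
and Lee \cite{JKL} weakened the assumption considerably. They work with the norm
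\[
\|(v_0,B_0)\|_{X^m}:=\|(v_0,B_0)\|_{H^m}
+\bigg\|\frac{\sqrt{|\xi_1|}}{|\xi|}(\widehat v_0,\widehat B_0)\bigg\|_{L^2_{\xi_1}L^1_{\xi_2}}
+\bigg\|\frac{\widehat B_0}{|\xi|}\bigg\|_{L^1}
+\bigg\|\frac{\widehat B_0}{\sqrt{|\xi_1|}}\bigg\|_{L^1},
\]
and their main theorem is the following.

\begin{theorem}[M. J. Jo, J. Kim, J. Lee]\label{thm_JKL}
For each integer $m\geq4$ there is $\delta(m)>0$ such that \eqref{mhd_eq} has a
unique solution in $C([0,\infty);H^m(\R^2))$ whenever $v_0$ and $B_0$ are
divergence-free and $\|(v_0,B_0)\|_{X^m}\leq\delta(m)$.
\end{theorem}

To handle \eqref{bad}, they show that $\partial_1v\in L^1_tL^\infty_x$ and
$B_2\in L^2_tL^\infty_x$. This is done by diagonalizing the linear operator,
splitting the frequency plane, and estimating seven coupled space-time norms
through Duhamel's formula. We know of no other proof of Theorem~\ref{thm_JKL}.
The same model has been studied in a strip \cite{DYZ} and on the torus with a
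Diophantine background field \cite{FGZ}.

More is known for $\sigma=1$. Lin, Xu, and Zhang \cite{LXZ} obtained small
global solutions in Lagrangian coordinates that straighten the magnetic lines,
and Eulerian proofs were given in \cite{RWXZ,Zhang}. Ding, Pan, and Zhu
\cite{DPZ} then showed that smallness in $H^2$ alone suffices; see also
\cite{Zhu} for the compressible viscous system. These two results are the
closest to ours in their hypotheses. There, the analogue of the first integral
in \eqref{bad} is rewritten by means of the induction equation, and the quartic
terms that remain are controlled by additional space-time functionals.

\subsection{Summary of main result}

Our argument is arranged so that the integrals \eqref{bad} never arise. Its
features, and the earlier ideas on which they rest, are as follows.

\begin{itemize}
\item \textbf{Adapted derivatives.} We replace $\partial_1$ and $\partial_2$ by
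$Z_1=b_1^{-1}\,b\cdot\nabla$ and $Z_2=b_1^{-1}\partial_2$. Commuting either of
them with the material derivative produces only $Z_1$, which is the dissipated
direction. These are the partial derivatives in the von Mises coordinates
$(x_1,\psi)$, where $\psi$ is the magnetic stream function. Liu, Wang, Xie, and
Yang \cite{LWXY} used such coordinates for the local theory of MHD boundary
layers. We do not need to change variables.

\item \textbf{The logarithmic unknown.} For $W=\log(b_1+ib_2)$, the induction
equation becomes $(\partial_t+v\cdot\nabla)W=aZ_1v$, where $a$ depends only on
the slope $b_2/b_1$ of the magnetic lines. This can be seen as an exact form of
the substitution used in \cite{RWXZ,DPZ}. It leaves no quartic terms to be
estimated separately.

\item \textbf{The tension as the dissipated quantity.} We measure dissipation
by the magnetic tension $g=(b\cdot\nabla)b$ instead of $\partial_1B$. The
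tension controls the \emph{full} gradient of the slope, and hence that of $a$.
This is a form of the known formula for the gradient of the angle of a
divergence-free planar field; compare \cite{HN}. The dissipation of $g$ comes
from a cross term of Kawashima type \cite{SK}, as that of $\partial_1B$ does in
\cite{JKL}.

\item \textbf{Weaker assumptions.} Since no decay rate is used, no
low-frequency condition is needed, and $m=3$ is allowed.
\end{itemize}

\subsection{Main result}

\begin{maintheorem}\label{thm1}
Let $m\geq3$ be an integer. There are constants $\delta,\kappa>0$, depending
only on $m$, with the following property. If $v_0,B_0\in H^m(\R^2)$ are
divergence-free and
\[
\|(v_0,B_0)\|_{H^m}\leq\delta,
\]
then \eqref{mhd_eq} has a unique global solution
$(v,B)\in C([0,\infty);H^m(\R^2))$. For all $t\geq0$ it satisfies
\begin{equation}\label{main_est}
\|(v,B)(t)\|_{H^m}^2
+\kappa\int_0^t\Big(\|v\|_{H^m}^2+\|\partial_1B+(B\cdot\nabla)B\|_{H^{m-1}}^2\Big)\,\ud\tau
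\leq4\|(v_0,B_0)\|_{H^m}^2 .
\end{equation}
\end{maintheorem}

\begin{remark}
Since $\|\cdot\|_{H^m}\leq\|\cdot\|_{X^m}$, Theorem~\ref{thm1} implies
Theorem~\ref{thm_JKL} for every $m\geq4$. We do not address the decay rates
that are stated in a remark of \cite{JKL} under stronger assumptions.
\end{remark}

\begin{remark}
The proof has three steps.
\begin{enumerate}
\item \emph{Energy estimate:} an $L^2$ estimate for $Z^\alpha(v,W)$ gives the
dissipation of $v$ (Proposition~\ref{prop_eng}).
\item \emph{Cross term:} pairing the velocity equation with $g$ gives the
dissipation of $g$ (Proposition~\ref{prop_cross}).
\item \emph{Continuity argument:} a combination of the two functionals is
non-increasing while the solution is small.
\end{enumerate}
From the literature we use only the classical product, composition, and
commutator inequalities in Sobolev spaces.
\end{remark}

\subsection{Organization of paper}

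Section~\ref{sec_pre} sets up the vector fields and the logarithmic unknown,
states the local theory, and proves the energy estimate. Section~\ref{sec_thm}
treats the cross term and completes the proof. The Appendix recalls the standard
construction of local solutions.

\section{Preliminaries}\label{sec_pre}

Fix an integer $m\geq3$. Constants $C$, and those implicit in $\lesssim$ and
$O(\cdot)$, depend only on $m$ unless we say otherwise. We use
$\|f\|_{H^k}^2=\sum_{|\alpha|\leq k}\|\partial^\alpha f\|_{L^2}^2$ and
$\nabla^\perp=(-\partial_2,\partial_1)$. Set
\[
b:=e_1+B,\qquad D_t:=\partial_t+v\cdot\nabla,\qquad L:=b\cdot\nabla,\qquad g:=Lb,
\]
so that \eqref{mhd_eq} becomes
\begin{equation}\label{short}
D_tv+v=g+\nabla p,\qquad D_tb=Lv .
\end{equation}
The size of the solution and the dissipation are measured by
\[
E(t)^2:=\|v\|_{H^m}^2+\|B\|_{H^m}^2,\qquad
\cD(t)^2:=\|v\|_{H^m}^2+\|g\|_{H^{m-1}}^2 .
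\]
We call a solution \emph{smooth} on $[0,T]$ if it lies in $C^1([0,T];H^k)$ for
every $k$. All a priori estimates below concern a smooth solution with
\begin{equation}\label{small}
E(t)\leq\varepsilon\qquad\text{on }[0,T].
\end{equation}
Here $\varepsilon=\varepsilon(m)\leq1$ is so small that $|B|\leq\frac12$. It
will be decreased finitely many times.

We recall two classical inequalities in $\R^2$; see \cite[Chapter 13]{Tay}. For
integers $0\leq k\leq l$ with $l\geq2$, and for $\Phi$ smooth on the closed disc
of radius $\frac12$,
\begin{equation}\label{calc}
\|fh\|_{H^k}\leq C_l\|f\|_{H^l}\|h\|_{H^k},\qquad
\|\Phi(B)-\Phi(0)\|_{H^l}\leq C_{\Phi,l}\|B\|_{H^l}.
\end{equation}
Thus multiplication by a fixed smooth function $\Phi(B)$ is bounded on $H^k$ for
$0\leq k\leq m$, and its norm is $O(E)$ if $\Phi(0)=0$. We use this fact and the
embedding $H^{m-1}\subset L^\infty$ without further comment.

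Define the slope $s$ and the vector fields $Z_1,Z_2$ by
\[
s:=\frac{b_2}{b_1},\qquad Z_1:=\frac1{b_1}L=\partial_1+s\,\partial_2,\qquad
Z_2:=\frac1{b_1}\partial_2,\qquad Z^\alpha:=Z_1^{\alpha_1}Z_2^{\alpha_2}.
\]

\begin{lemma}\label{lem_id}
We have
\begin{equation}\label{id}
g=b_1^2\,\nabla^\perp s,\qquad [Z_1,Z_2]=0,\qquad
[Z_j,D_t]=(Z_jv_1)Z_1\quad(j=1,2).
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_1b_1=-\partial_2b_2$, we have
$b_1^2\nabla s=b_1\nabla b_2-b_2\nabla b_1=(g_2,-g_1)$, which is the first
identity. It gives $Z_2s=-g_1/b_1^3=Z_1(b_1^{-1})$, and so
$[Z_1,Z_2]=\big(Z_1(b_1^{-1})-Z_2s\big)\partial_2=0$.

Both sides of the last identity are vector fields without a $\partial_t$
component, so it suffices to apply them to the functions $x_1$ and $x_2$. The
right-hand side gives $Z_jv_1$ and $sZ_jv_1$, respectively. On the left,
$[Z_j,D_t]x_1=Z_jv_1$ because $Z_jx_1$ is constant. Using $D_tb=b_1Z_1v$ and
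$\dv v=0$, we also find
\begin{align*}
[Z_1,D_t]x_2&=Z_1v_2-D_ts=Z_1v_2-(Z_1v_2-sZ_1v_1)=sZ_1v_1,\\
[Z_2,D_t]x_2&=Z_2v_2-D_t(b_1^{-1})=b_1^{-1}(\partial_2v_2+Z_1v_1)=sZ_2v_1 .\qedhere
\end{align*}
\end{proof}

The next lemma says that the $Z^\alpha$ measure the $H^m$ norm, and that their
commutators involve only the derivative along the magnetic lines.

\begin{lemma}\label{lem_com}
For smooth functions $f,h$ and $|\alpha|\leq m$,
\begin{align}
\sum_{|\beta|\leq m}\|Z^\beta f\|_{L^2}^2&=(1+O(E))\|f\|_{H^m}^2,\label{equiv}\\
\|[Z^\alpha,D_t]f\|_{L^2}&\lesssim\|v\|_{H^m}\|Z_1f\|_{H^{m-1}},\label{com1}\\
\|[Z^\alpha,hZ_1]f\|_{L^2}&\lesssim\|\nabla h\|_{H^{m-1}}\|Z_1f\|_{H^{m-1}}.\label{com2}
\end{align}
\end{lemma}

\begin{proof}
The operators $Z_1-\partial_1=s\,\partial_2$ and
$Z_2-\partial_2=(b_1^{-1}-1)\partial_2$ map $H^{k+1}$ to $H^k$ with norm $O(E)$
for $0\leq k<m$. Expanding the product, we see that $Z^\beta-\partial^\beta$
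maps $H^{k+|\beta|}$ to $H^k$ with norm $O(E)$ whenever $k+|\beta|\leq m$. This
proves \eqref{equiv}, and it shows that $Z^\beta:H^{k+|\beta|}\to H^k$ is
bounded.

Now let either $P=hZ_1$, or $P=D_t$ and $h=v_1$. In both cases
$[Z_j,P]=(Z_jh)Z_1$ by \eqref{id}. Hence $[Z^\alpha,P]f$ is a sum of $|\alpha|$
terms of the form
\[
Z^\beta[Z_j,P]Z^\gamma f=Z^\beta\big((Z_jh)\,Z^\gamma Z_1f\big),\qquad
|\beta|+|\gamma|=|\alpha|-1\leq m-1 .
\]
By \eqref{calc}, the $L^2$ norm of each term is at most
\[
C\|Z_jh\|_{H^{m-1}}\|Z^\gamma Z_1f\|_{H^{|\beta|}}
\lesssim\|\nabla h\|_{H^{m-1}}\|Z_1f\|_{H^{m-1}} .\qedhere
\]
\end{proof}

The pressure is small enough to be treated as a forcing term.

\begin{lemma}\label{lem_p}
We have $\|\nabla p\|_{H^m}\lesssim E\cD$.
\end{lemma}

\begin{proof}
Let $Q=\nabla\Delta^{-1}\dv$ be the orthogonal projection onto gradients. By
\eqref{short}, $\nabla p=Q\big((v\cdot\nabla)v-g\big)$. The field
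$b_1^{-2}g=\nabla^\perp s$ is divergence-free, so
\[
\nabla p=Qf,\qquad f:=(v\cdot\nabla)v-(1-b_1^{-2})g .
\]
Since $\dv g=\nabla(b_1^2)\cdot\nabla^\perp s$, we have
\[
\dv f=\sum_{j,k}\partial_jv_k\,\partial_kv_j-\frac{2}{b_1}\,g\cdot\nabla B_1 .
\]
Therefore
$\|\nabla p\|_{H^m}\lesssim\|f\|_{L^2}+\|\dv f\|_{H^{m-1}}\lesssim E\cD$.
\end{proof}

Finally we introduce the new unknown. Identify a vector $(f_1,f_2)$ with the
complex number $f_1+if_2$. Products and quotients of vectors written without a
dot are complex ones. Then $b=1+B$, and with the principal branch we put
\[
W:=\log b,\qquad a:=\frac{b_1}{b}=\frac1{1+is},\qquad c:=b_1b .
\]
The chain rule gives $Z_1W=g/c$ and $D_tW=b^{-1}Lv$. Hence \eqref{short} takes
the form
\begin{equation}\label{log_eq}
D_tv+v=cZ_1W+\nabla p,\qquad D_tW=aZ_1v .
\end{equation}
We have $W-B=\Phi(B)B$ with $\Phi$ smooth and $\Phi(0)=0$. Moreover,
$\partial_ja=-ia^2\partial_js$ and $\nabla^\perp s=b_1^{-2}g$. It follows that
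\begin{equation}\label{coef}
\|W-B\|_{H^m}\lesssim E^2,\qquad \|\nabla c\|_{H^{m-1}}\lesssim E,\qquad
\|Z_1W\|_{H^{m-1}}+\|\nabla a\|_{H^{m-1}}\lesssim\cD .
\end{equation}
The last bound is the reason for taking the logarithm: the gradient of the
coefficient in the undamped equation is controlled by the dissipation.

\subsection{Local well-posedness}

The following statement is classical. A proof is included in the Appendix.

\begin{proposition}\label{loc_prop}
Let $m\geq3$ and let $v_0,B_0\in H^m$ be divergence-free. Then \eqref{mhd_eq}
has a unique maximal solution $u=(v,B)\in C([0,T_*);H^m)$. If $T_*<\infty$, then
$\|u(t)\|_{H^3}$ is unbounded on $[0,T_*)$. In particular, data in
$\bigcap_kH^k$ give a solution that is smooth on every $[0,T]\subset[0,T_*)$.
Any two solutions $u,u'\in C([0,T];H^3)$ satisfy
\begin{equation}\label{stab}
\|(u-u')(t)\|_{L^2}\leq\|(u-u')(0)\|_{L^2}
\exp\Big(C\int_0^t\|\nabla u\|_{L^\infty}\,\ud\tau\Big).
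\end{equation}
\end{proposition}

\subsection{Energy estimates}

Write $v^\alpha:=Z^\alpha v$ and $W^\alpha:=Z^\alpha W$, and define
\[
\cE(t):=\sum_{|\alpha|\leq m}\int_{\R^2}
\Big(\frac{|v^\alpha|^2}{|b|^2}+|W^\alpha|^2\Big)\,\ud x .
\]
By \eqref{equiv}, \eqref{coef}, and $|b|=1+O(E)$, we have
\begin{equation}\label{E_equiv}
\cE=(1+O(E))E^2 .
\end{equation}

\begin{proposition}\label{prop_eng}
Every smooth solution satisfying \eqref{small} obeys
\begin{equation}\label{eng}
\ddt\cE+\|v\|_{H^m}^2\leq CE\cD^2 .
\end{equation}
\end{proposition}

\begin{proof}
Apply $Z^\alpha$, $|\alpha|\leq m$, to \eqref{log_eq}. Since $cZ_1=bL$ and
$aZ_1=b^{-1}L$, we obtain
\begin{equation}\label{diff_eq}
D_tv^\alpha+v^\alpha=b\,LW^\alpha+F_\alpha,\qquad
D_tW^\alpha=b^{-1}Lv^\alpha+G_\alpha,
\end{equation}
where
\[
F_\alpha:=[Z^\alpha,cZ_1]W-[Z^\alpha,D_t]v+Z^\alpha\nabla p,\qquad
G_\alpha:=[Z^\alpha,aZ_1]v-[Z^\alpha,D_t]W .
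\]
Lemmas~\ref{lem_com} and~\ref{lem_p}, together with \eqref{coef}, give
\begin{align*}
\|F_\alpha\|_{L^2}&\lesssim\|\nabla c\|_{H^{m-1}}\|Z_1W\|_{H^{m-1}}
+\|v\|_{H^m}^2+\|\nabla p\|_{H^m}\lesssim E\cD,\\
\|G_\alpha\|_{L^2}&\lesssim\big(\|\nabla a\|_{H^{m-1}}+\|Z_1W\|_{H^{m-1}}\big)
\|v\|_{H^m}\lesssim\cD^2 .
\end{align*}
Multiply the conjugate of the first equation in \eqref{diff_eq} by
$|b|^{-2}v^\alpha$, multiply the second by $\overline{W^\alpha}$, and add.
Because $\bar b/|b|^2=b^{-1}$, the two terms containing $L$ combine into
$b^{-1}L\big(v^\alpha\overline{W^\alpha}\big)$. We take real parts and integrate
by parts, using $\dv v=\dv b=0$ and $L(b^{-1})=-g/b^2$. The result is
\begin{align*}
&\frac12\ddt\int_{\R^2}\Big(\frac{|v^\alpha|^2}{|b|^2}+|W^\alpha|^2\Big)\,\ud x
+\int_{\R^2}\frac{|v^\alpha|^2}{|b|^2}\,\ud x\\
&\qquad=\re\int_{\R^2}\Big(\frac12D_t\big(|b|^{-2}\big)|v^\alpha|^2
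+\frac{g}{b^2}\,v^\alpha\overline{W^\alpha}
+\frac{v^\alpha\overline{F_\alpha}}{|b|^2}
+G_\alpha\overline{W^\alpha}\Big)\,\ud x .
\end{align*}
Each of the four terms on the right is $O(E\cD^2)$, since
\[
\|v^\alpha\|_{L^2}+\|g\|_{L^\infty}\lesssim\cD,\qquad
\|W^\alpha\|_{L^2}\lesssim E,\qquad
\big\|D_t\big(|b|^{-2}\big)\big\|_{L^\infty}\lesssim\|Lv\|_{L^\infty}\lesssim E .
\]
By \eqref{equiv},
$\sum_{|\alpha|\leq m}\int|b|^{-2}|v^\alpha|^2\,\ud x\geq\frac12\|v\|_{H^m}^2$
for small $\varepsilon$. Summing over $\alpha$ proves \eqref{eng}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}: Global existence}\label{sec_thm}

To absorb the right-hand side of \eqref{eng}, we still need the dissipation of
$g$. For this, real vectors and ordinary derivatives suffice. Let
\[
A(t):=\langle v,g\rangle_{H^{m-1}},\qquad\text{so that}\qquad|A|\lesssim E^2 .
\]

\begin{proposition}\label{prop_cross}
There is $C_1=C_1(m)$ such that every smooth solution satisfying \eqref{small}
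obeys
\begin{equation}\label{cross}
-\ddt A+\frac12\|g\|_{H^{m-1}}^2\leq C_1\|v\|_{H^m}^2+CE\cD^2 .
\end{equation}
\end{proposition}

\begin{proof}
From $\partial_tv=g-v-(v\cdot\nabla)v+\nabla p$ and Lemma~\ref{lem_p}, we get
\[
\langle\partial_tv,g\rangle_{H^{m-1}}
\geq\|g\|_{H^{m-1}}^2-C\|v\|_{H^m}\|g\|_{H^{m-1}}-CE\cD^2 .
\]
Next, $g=\dv(b\otimes b)$ and $\partial_tb=Lv-(v\cdot\nabla)B$. One integration
by parts gives
\[
|\langle v,\partial_tg\rangle_{H^{m-1}}|
\leq\|\nabla v\|_{H^{m-1}}\|\partial_t(b\otimes b)\|_{H^{m-1}}
\lesssim\|v\|_{H^m}\|\partial_tb\|_{H^{m-1}}\lesssim\|v\|_{H^m}^2 .
\]
These two bounds and Young's inequality yield \eqref{cross}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

\begin{proof}
Fix $\eta=\eta(m)\in(0,1]$ with $\eta C_1\leq\frac12$ and
$\eta|A|\leq\frac14E^2$. For a smooth solution satisfying \eqref{small}, we add
$\eta$ times \eqref{cross} to \eqref{eng} and find
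\[
\ddt(\cE-\eta A)+\frac\eta2\cD^2\leq C\varepsilon\cD^2 .
\]
Now fix $\varepsilon$ so small that $C\varepsilon\leq\frac\eta4$ and, by
\eqref{E_equiv}, $\frac12E^2\leq\cE-\eta A\leq2E^2$. Integration in time gives
\begin{equation}\label{apriori}
E(t)^2+\frac\eta2\int_0^t\cD^2\,\ud\tau\leq4E(0)^2,\qquad 0\leq t\leq T .
\end{equation}
We set $\delta:=\varepsilon/4$ and $\kappa:=\eta/2$.

Suppose first that $u_0=(v_0,B_0)$ lies in every $H^k$ and that
$E(0)\leq\delta$. On any interval $[0,T]\subset[0,T_*)$ where
$E\leq\varepsilon$, the estimate \eqref{apriori} gives $E\leq\varepsilon/2$.
Since $E$ is continuous, it never reaches $\varepsilon$. Thus \eqref{apriori}
holds on $[0,T_*)$, and $T_*=\infty$ by Proposition~\ref{loc_prop}.

For general divergence-free $u_0$ with $\|u_0\|_{H^m}\leq\delta$, let
$u\in C([0,T_*);H^m)$ be the maximal solution. Let $J_n$ be the Fourier
projection onto $\{|\xi|\leq n\}$. By the previous paragraph, the solution $u^n$
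with data $J_nu_0$ is global and satisfies \eqref{apriori}, whose right-hand
side is at most $4\|u_0\|_{H^m}^2$. By \eqref{stab}, $u^n(t)\to u(t)$ in $L^2$
for each $t<T_*$. Together with the uniform bound, this gives
$u^n(t)\rightharpoonup u(t)$ in $H^m$ and
$\dv(b^n\otimes b^n)(t)\rightharpoonup g(t)$ in $H^{m-1}$. Weak lower
semicontinuity and Fatou's lemma show that $u$ satisfies \eqref{main_est} on
$[0,T_*)$. Hence $T_*=\infty$. Uniqueness follows from \eqref{stab}.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition~\ref{loc_prop}}

We follow the usual energy method for the Euler equations
\cite[Chapter 3]{MB}. No smallness is assumed here. Let $\mathbf P$ be the Leray
projection, acting on each of the two fields in $u=(v,B)$. Then \eqref{mhd_eq}
is
\[
\partial_tu+(v,0)+\mathbf PM(u)u=0,\qquad
M(u):=\begin{pmatrix}v\cdot\nabla&-b\cdot\nabla\\-b\cdot\nabla&v\cdot\nabla\end{pmatrix},
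\]
and $M(u)$ is skew-symmetric in $L^2$. Recall Moser's inequality
\cite[Chapter 13]{Tay}:
\[
\|[\partial^\alpha,f]\nabla h\|_{L^2}\leq
C_k\big(\|\nabla f\|_{L^\infty}\|h\|_{H^k}+\|f\|_{H^k}\|\nabla h\|_{L^\infty}\big),
\qquad|\alpha|\leq k .
\]
These two facts give
\begin{align}
|\langle M(u)u,u\rangle_{H^k}|&\leq C_k\|\nabla u\|_{L^\infty}\|u\|_{H^k}^2,\label{app1}\\
|\langle M(u)u-M(u')u',u-u'\rangle_{L^2}|&\leq C\|\nabla u\|_{L^\infty}\|u-u'\|_{L^2}^2 .\label{app2}
\end{align}
By Gronwall's inequality, \eqref{app2} implies \eqref{stab}. It also implies
uniqueness, in both time directions, among solutions that are bounded in $H^3$.

For existence, solve the ordinary differential equation
\[
\partial_tu^n+(v^n,0)+J_n\mathbf PM(u^n)u^n=0,\qquad u^n(0)=J_nu_0,
\]
in the space $J_n\mathbf PL^2$. Apply \eqref{app1} with $k=3$ and then with
$k=m$. We obtain $T,K>0$, depending only on $m$ and on an upper bound for
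$\|u_0\|_{H^3}$, such that $u^n$ exists on $[-T,T]$ and
\begin{equation}\label{app3}
\|u^n(t)\|_{H^m}\leq e^{K|t|}\|u_0\|_{H^m},\qquad|t|\leq T .
\end{equation}
In particular $M(u^n)u^n$ is bounded in $H^1$, so $(1-J_n)M(u^n)u^n\to0$ in
$L^2$, uniformly in $t$. By \eqref{app2}, the sequence $u^n$ is Cauchy in
$C([-T,T];L^2)$, and hence in $C([-T,T];H^{m-1})$ by interpolation.

The limit $u$ solves \eqref{mhd_eq}, is weakly continuous in $H^m$, and
satisfies \eqref{app3}. Thus $\limsup_{t\to0}\|u(t)\|_{H^m}\leq\|u_0\|_{H^m}$,
and $u$ is strongly continuous in $H^m$ at $t=0$. Restarting the construction at
any other time and using uniqueness gives continuity at that time as well. Since
$T$ depends on the data only through a bound for the $H^3$ norm, the solution
continues in $H^m$ as long as this norm stays bounded. In particular, $T_*$ does
not depend on $m$. For data in every $H^k$, the equation then gives
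$u\in C^1([0,T_*);H^k)$ for every $k$. \qed

\end{document}
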